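\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dm}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
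\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\allowdisplaybreaks

\title[De Giorgi's conjecture for stable operators]{De Giorgi's conjecture in the plane for nondegenerate stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded monotone solutions to $Lu=f(u)$ in $\R^2$ are one-dimensional for every nondegenerate symmetric stable operator $L$ and every locally Lipschitz function $f$. The order of $L$ is arbitrary and its spectral measure may be singular. The same holds for mixed local and nonlocal operators, and for all elliptic symmetric L\'evy operators whose jump intensity decreases along rays. The proof needs no extension problem, no Harnack inequality, and no moments of the L\'evy measure.
\end{abstract}

\maketitle

\section{Introduction}

In 1978, De Giorgi \cite{DeG79} asked whether a bounded solution to
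\begin{equation}\label{eq:AC}
	-\Delta u=u-u^3\quad\text{ in }\R^d
\end{equation}
which increases in one direction has to be one-dimensional, at least for $d\le 8$. Here, one-dimensional means that $u(x)=U(e\cdot x)$ for a unit vector $e$ and a function $U:\R\to\R$. The planar case was settled in \cite{GhGu98}, see also \cite{BCN97}. Its proof does not depend on the particular nonlinearity. After a linear change of variables, it also covers every elliptic operator $a_{ij}\partial_{ij}$ with constant coefficients. In the plane, the symmetry of monotone solutions is thus a consequence of ellipticity and translation invariance alone. Is this still true for operators of fractional order?\medskip

The fractional counterparts of the operators $a_{ij}\partial_{ij}$ are the symmetric $2s$-stable operators
\begin{equation}\label{eq:stable}
	A_\mu^su(x):=\frac12\int_{S^1}\int_0^\infty\frac{2u(x)-u(x+r\theta)-u(x-r\theta)}{r^{1+2s}}\dd r\,\mu(\dm\theta),
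\end{equation}
where $s\in(0,1)$ and the spectral measure $\mu$ is a finite even measure on the unit circle. We call $A_\mu^s$ nondegenerate if $\mu$ is not concentrated on a pair of antipodal points. The uniform distribution gives the fractional Laplacian. In general, no change of variables reduces $A_\mu^s$ to this case. The measure $\mu$ may vanish on arcs, live on a Cantor set, or consist of atoms, as it does for $(-\partial_1^2)^s+(-\partial_2^2)^s$.\smallskip

Our main result answers the question for the whole class. Solutions are understood in the distributional sense.

\begin{theorem}[One-dimensional symmetry I]\label{th:stable}
	Let $s\in(0,1)$, let $A_\mu^s$ be nondegenerate, and let $f:\R\to\R$ be locally Lipschitz. If $u\in L^\infty(\R^2)$ solves
	\[
		A_\mu^su=f(u)\quad\text{ in }\R^2
	\]
	and is nondecreasing in $x_2$, then $u$ is one-dimensional.
\end{theorem}

Nothing is assumed on the limits of $u$ as $x_2\to\pm\infty$. To our knowledge, earlier results for anisotropic operators require either a regular kernel or a fast decay of the kernel together with a Harnack inequality, see Section~\ref{sec:literature}. In particular, they do not cover the Allen--Cahn equation for $(-\partial_1^2)^s+(-\partial_2^2)^s$.

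\begin{remark}
	The nondegeneracy is necessary. Let $\mu\neq0$ be concentrated on $\pm\theta$ and let $U$ be an increasing bounded solution to the one-dimensional fractional Allen--Cahn equation, see \cite{CaSi15}. After a dilation of $U$, the function $U(x\cdot\theta+h(x\cdot\theta^\perp))$ solves $A_\mu^su=u-u^3$ for every smooth $h$. It increases in $x_2$ for suitable nonaffine $h$.
\end{remark}

The scaling of $A_\mu^s$ is not essential. We consider operators
\begin{equation}\label{eq:levy}
	Lu(x):=-a\Delta u(x)+\frac12\int_{\R^2}\big(2u(x)-u(x+z)-u(x-z)\big)\nu(\dm z),
\end{equation}
where $a\ge0$ and $\nu$ is an even measure on $\R^2\setminus\{0\}$ which integrates $\min\{1,\abs z^2\}$. The Fourier symbol of $L$ is
\[
	m(\xi)=a\abs\xi^2+\int_{\R^2}\big(1-\cos(\xi\cdot z)\big)\nu(\dm z).
\]
We call $L$ elliptic if there exist $s\in(0,1]$ and $0<\lambda\le\Lambda$ such that
\begin{equation}\label{ass:ell}\tag{Ell}
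	\lambda\abs\xi^{2s}\le m(\xi)\le\Lambda\abs\xi^{2s}\quad\text{ for all }\abs\xi\ge1.
\end{equation}
This holds with $s=1$ if and only if $a>0$. On the long jumps we impose one condition, namely that $\nu$ has an \emph{admissible tail}, see Definition~\ref{def:tail}. It is satisfied whenever the jump intensity is nonincreasing along each ray. The decay may be arbitrarily slow and may depend on the direction in an arbitrary measurable way.

\begin{theorem}[One-dimensional symmetry II]\label{th:levy}
	Let $L$ be as in \eqref{eq:levy}. Assume \eqref{ass:ell} and that $\nu$ has an admissible tail. Let $f$ be locally Lipschitz. If $u\in L^\infty(\R^2)$ solves $Lu=f(u)$ in $\R^2$ and is nondecreasing in $x_2$, then $u$ is one-dimensional.
\end{theorem}

Theorem~\ref{th:levy} contains Theorem~\ref{th:stable}. It also applies to truncated and tempered stable operators, to finite sums of nondegenerate stable operators of different orders, and to $-\Delta+A_\mu^s$ for any $\mu$ and $s$.

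Convolution operators have no smoothing effect. For them, the conclusion holds if the regularity of $u$ is assumed.

\begin{theorem}[Convolution equations]\label{th:conv}
	Let $K$ be an even probability density on $\R^2$ such that $K(z)\dd z$ has an admissible tail, and let $f$ be locally Lipschitz. Let $u\in C^1(\R^2)$ be a bounded solution to $u-K\ast u=f(u)$ whose gradient is bounded and uniformly continuous. If $\partial_2u\ge0$, then $u$ is one-dimensional.
\end{theorem}

\begin{remark}
	The proofs use the monotonicity of $u$ itself and not only the stability which it implies. We make no claim about stable solutions which are not monotone, or about higher dimensions.
\end{remark}

\subsection{Related literature}\label{sec:literature}

For \eqref{eq:AC}, the conjecture was proved for $d=3$ in \cite{AmCa00}, and for $d\le8$ in \cite{Sav09} under the assumption that $u\to\pm1$ as $x_d\to\pm\infty$. Counterexamples for $d\ge9$ were constructed in \cite{DKW11}. The recent preprints \cite{CFF26,LLW26} remove the assumption on the limits for $d=4$, and \cite{Ope26} announces the full conjecture.

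For the fractional Laplacian, the planar case is due to \cite{CaSo05} for $s=1/2$ and to \cite{SiVa09,CaSi15} for all $s$. We refer to \cite{CaCi14,DFV18} for $d=3$, to \cite{FiSe20} for $d=4$ and $s=1/2$, and to the preprint \cite{Frac26} for $d=8$ and $s\ge1/2$. The planar proofs work with the Caffarelli--Silvestre extension. An extension problem was also used in \cite{CaSe16} to treat sums of fractional Laplacians.\smallskip

Much less is known for other kernels, even in the plane. The closest results to ours are those in \cite{RoSi15,HRSV17}. There, the symmetry of monotone and of stable solutions in $\R^2$ was proved for compactly supported kernels, assuming a Harnack inequality for the linearized equation. In \cite{FaGu20}, this was extended to systems and to kernels with a sufficiently fast decay, again with a Harnack inequality. A second approach goes back to \cite{CSV19} and is based on domain variations. In \cite{GuLi20,CCS21}, it yields $BV$-estimates for stable solutions, and with them symmetry in the plane. The kernels in \cite{CCS21} are comparable to $\abs z^{-d-2s}$ and have two controlled derivatives. Global minimizers in the plane were studied in \cite{Buc20}. For a class of regular anisotropic stable kernels and $s<1/2$, solutions with asymptotically flat level sets are one-dimensional by \cite{DSV20}.

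\subsection{The obstruction for general stable operators}\label{sec:obstruction}

The Liouville-type argument in \cite{BCN97,GhGu98,HRSV17} rests on the fact that a derivative of $u$ can be cut off at infinity at a bounded cost in the second variation. This fails already for the simplest solution. Let $L=(-\partial_1^2)^s+(-\partial_2^2)^s$ with $s<1/2$ and let $u=U(x_2)$ be an increasing solution. The stability of $U$ and the fractional Hardy inequality in $x_1$ give
\[
	\int_{\R^2}\varphi\,\big(L-f'(u)\big)\varphi\dd x\ge c_s\int_{\R^2}\frac{\varphi^2}{\abs{x_1}^{2s}}\dd x .
\]
Hence, cutting off $\partial_2u$ outside of $B_R$ costs at least a multiple of $R^{1-2s}$. Domain variations meet a different problem. They rotate the jumps, and a rotation of a singular measure $\mu$ is in general not comparable to $\mu$.

We work with the angle $\sigma=\arctan(\partial_1u/\partial_2u)$. This idea goes back to \cite{Far03} for local equations, and it was combined with the extension in \cite{DGPV25}. Our cutoff functions depend on $x_1$ only. The resulting errors are integrals of the Jacobians
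\[
	J_z(x)=\det\big(\nabla u(x),\nabla u(x+z)\big),
\]
and their natural bound is of order $\abs z$ for large $z$. This bound is not integrable for $s\le1/2$, and it does not improve with the radius of the cutoff for any $s$. Two observations overcome this.

First, we subtract from $\sigma$ the angle of the normal to the jump $z$. This is cheap, because $J_z$ is a null Lagrangian. Afterwards, one half of the Jacobian has a sign and the other half is a derivative along the jump. So we can integrate by parts on each ray separately, and $\mu$ is never differentiated, see Proposition~\ref{prop:long}.

Second, for a fixed jump $z$ and far from the origin, the angle $\sigma$ can be replaced by a multiple of $\sgn(u(x+z)-u(x))$. The product of this sign with $J_z$ is again a null Lagrangian. This forces the error to vanish in the limit, see Proposition~\ref{prop:fixed}.

\subsection*{Outline}

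Section~\ref{sec:prelim} contains the notation, the definition of admissible tails, and the estimate along rays. The regularity of solutions is discussed in Section~\ref{sec:regularity}. In Section~\ref{sec:1d}, we show that stable solutions of one variable are monotone. The identity for the angle and the estimate of the long jumps are derived in Section~\ref{sec:2d}. The three theorems are proved in Section~\ref{sec:symmetry}.

\section{Preliminaries}\label{sec:prelim}

We write $t\wedge t'=\min\{t,t'\}$, $t_\pm=\max\{\pm t,0\}$, $\sgn0=0$, and $u_i=\partial_iu$. The letter $C$ denotes constants which may change from line to line. They never depend on the radii $R$, $T$ of cutoff functions or on the jump $z$. We use the space $X$ of measurable functions on $\R^2$ with
\[
	\norm g_X:=\esssup_{x_1\in\R}\int_\R\abs{g(x_1,x_2)}\dd x_2<\infty .
\]
For $Y\in\{L^\infty(\R^2),X\}$ and a finite signed measure $\tau$, we have $\norm{\tau\ast g}_Y\le\norm\tau_{TV}\norm g_Y$.

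Taylor's formula gives $\norm{L\varphi}_{L^1}\le C\norm\varphi_{W^{2,1}}$. For $w,g\in L^\infty(\R^2)$, the equation $Lw=g$ means that $\int wL\varphi=\int g\varphi$ for all $\varphi\in C_c^\infty(\R^2)$. By density, this then holds for all $\varphi\in W^{2,1}(\R^2)$.\smallskip

We fix an even function $\chi\in C_c^\infty((-2,2))$ which equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. For $R\ge1$ and $h,t\in\R$, we set
\[
	\eta_R(t):=\chi(t/R),\qquad\zeta_{R,h}(t):=\eta_R(t)-\eta_R(t+h).
\]
Then $\norm{\eta_R'}_{L^1}=2$, $\norm{\eta_R'}_{L^\infty}+\norm{\eta_R''}_{L^1}\le C/R$, and
\begin{equation}\label{eq:zeta}
	\norm{\zeta_{R,h}}_{L^1}\le C(\abs h\wedge R),\qquad\norm{\zeta_{R,h}}_{L^\infty}+\norm{\zeta_{R,h}'}_{L^1}\le C\Big(1\wedge\frac{\abs h}R\Big).
\end{equation}

\begin{definition}\label{def:tail}
	We say that $\nu$ has an admissible tail if $\nu=\nu_1+\nu_2$ for two even nonnegative measures with the following properties.
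	\begin{itemize}
		\item[1)] The measure $\nu_1$ satisfies $\int_{B_1^c}\abs z\,\nu_1(\dm z)<\infty$.
		\item[2)] There exist a finite measure $\mu$ on $S^1$ and a Borel function $(r,\theta)\mapsto k_\theta(r)\ge0$ with
		\begin{equation}\label{eq:polar}
			\nu_2(B)=\int_{S^1}\int_0^\infty\ind_B(r\theta)\,k_\theta(r)\dd r\,\mu(\dm\theta)
		\end{equation}
		for all Borel sets $B$. Each $k_\theta$ is right-continuous, is locally of bounded variation in $(0,\infty)$, and vanishes at infinity. Moreover,
		\[
			V:=\int_{S^1}V_\theta\,\mu(\dm\theta)<\infty,\quad\text{ where }\quad V_\theta:=\int_{(0,\infty)}r\,\abs{\dm k_\theta}(r).
		\]
	\end{itemize}
\end{definition}

\begin{remark}\label{rem:examples}
	Suppose that $\nu$ itself has the form \eqref{eq:polar} with nonincreasing functions $k_\theta$, which we may take right-continuous. Let $\nu_2$ be the restriction of $\nu$ to $B_2^c$. An integration by parts gives
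	\[
		V_\theta=4k_\theta(2)+\int_2^\infty k_\theta\dd r\le4\int_1^\infty k_\theta\dd r
	\]
	for $\mu$-almost every $\theta$. Thus, $V\le4\nu(B_1^c)$ and the tail is admissible. This includes the stable case $k_\theta(r)=r^{-1-2s}$.
\end{remark}

\begin{lemma}\label{lem:smallV}
	If $\nu$ has an admissible tail, then the decomposition $\nu=\nu_1+\nu_2$ can be chosen such that $V$ is arbitrarily small.
\end{lemma}
\begin{proof}
	We move the restriction of $\nu_2$ to $B_N$ into $\nu_1$. This replaces $k_\theta$ by $k_\theta\ind_{[N,\infty)}$ and $V_\theta$ by
	\[
		Nk_\theta(N)+\int_{(N,\infty)}r\,\abs{\dm k_\theta}(r)\le2\int_{(N,\infty)}r\,\abs{\dm k_\theta}(r).
	\]
	The $\mu$-integral of the right-hand side tends to zero as $N\to\infty$ by dominated convergence.
\end{proof}

The structure of $\nu_2$ enters the proofs only through the next lemma.

\begin{lemma}[Estimate along rays]\label{lem:rays}
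	We have $\nu_2(\R^2)\le V$. Let $U\in C^1(\R^2)$ be bounded with a bounded gradient. For $x\in\R^2$, $\theta\in S^1$ with $\theta_1\ne0$ and $V_\theta<\infty$, and $\ell\in\{1,2\}$, we have
	\[
		\bigg|\int_0^\infty\big(\zeta_{R,r\theta_1}(x_1)\big)_+^\ell\,\frac{\theta\cdot\nabla U(x+r\theta)}{\theta_1}\,k_\theta(r)\dd r\bigg|\le C\,\frac{\osc U}R\,V_\theta\,\ind_{\{\abs{x_1}<2R\}},
	\]
	where $C$ depends only on $\chi$.
\end{lemma}
\begin{proof}
	Let $h$ be bounded with $\abs{\int_0^th}\le bt$ for all $t>0$. Since $k_\theta(r)=-\int_{(r,\infty)}\dm k_\theta$, Fubini's theorem gives
	\begin{equation}\label{eq:abel}
		\Big|\int_0^\infty h\,k_\theta\dd r\Big|=\Big|\int_{(0,\infty)}\int_0^th(r)\dd r\dd k_\theta(t)\Big|\le bV_\theta .
	\end{equation}
	The choice $h=1$ proves the first assertion.

	The function $g(r):=(\zeta_{R,r\theta_1}(x_1))_+^\ell/\theta_1$ vanishes identically if $\abs{x_1}\ge2R$. In any case, it is bounded and Lipschitz with $g(0)=0$ and $\abs{g'}\le2\norm{\eta_R'}_{L^\infty}$. Therefore,
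	\[
		\Big|\int_0^tg(r)\,\frac{\dm}{\dm r}U(x+r\theta)\dd r\Big|=\Big|\int_0^tg'(r)\big(U(x+t\theta)-U(x+r\theta)\big)\dd r\Big|\le C\,\frac{\osc U}R\,t,
	\]
	and \eqref{eq:abel} applies.
\end{proof}

\section{Regularity and a strong maximum principle}\label{sec:regularity}

From now on, $L$ is either an operator as in Theorem~\ref{th:levy} or the operator from Theorem~\ref{th:conv}, i.e.\ $a=0$ and $\nu=K\dd z$. We fix an exponent
\[
	\begin{cases}
		\beta=1&\text{ if }a>0,\\
		\beta\in(s,2s\wedge1)&\text{ if }a=0\text{ and \eqref{ass:ell} holds},\\
		\beta=0&\text{ in the convolution case},
	\end{cases}
\]
and set $\omega(z):=1\wedge\abs z^\beta$. Note that $1\wedge\abs z\le\omega(z)$. Let $p_t$ be the probability measure with Fourier transform $e^{-tm}$. For $\kappa>0$, the measure $G_\kappa:=\int_0^\infty e^{-\kappa t}p_t\dd t$ is finite and even, and its Fourier transform is $1/(\kappa+m)$.

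The following facts are essentially known, see \cite{SSW12} for the gradient estimate of $p_t$. We include the short proofs.

\begin{lemma}\label{lem:resolvent}
	Let $\kappa>0$.
	\begin{itemize}
		\item[i)] We have $\int\omega^2\dd\nu<\infty$.
		\item[ii)] We have $\norm{G_\kappa(\cdot+z)-G_\kappa}_{TV}\le C\omega(z)$. If $a>0$, then $G_\kappa\in W^{1,1}(\R^2)$.
		\item[iii)] The support of $G_\kappa$ is $\R^2$. If $a=0$, then $\supp\nu$ generates a dense subgroup of $\R^2$.
	\end{itemize}
\end{lemma}
\begin{proof}
	In the convolution case, i) and ii) are trivial. If $a>0$, then i) is clear and the Gaussian factor of $p_t$ gives $\norm{\nabla p_t}_{L^1}\le Ct^{-1/2}$, which implies ii).

	Let $a=0$ and assume \eqref{ass:ell}. Averaging $m$ over $B_{1/r}$ yields
	\begin{equation}\label{eq:small_jumps}
		\int_{\R^2}\Big(1\wedge\frac{\abs z^2}{r^2}\Big)\nu(\dm z)\le Cr^{-2s}\quad\text{ for }0<r\le1.
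	\end{equation}
	This proves i), since $\beta>s$. For $t=r^{2s}\le1$, we define $m_r(\xi):=t\int_{B_r}(1-\cos(\xi\cdot z/r))\,\nu(\dm z)$. By \eqref{eq:small_jumps} and \eqref{ass:ell}, we have, uniformly in $r$,
	\[
		m_r(\xi)\ge t\,m(\xi/r)-2t\,\nu(B_r^c)\ge\lambda\abs\xi^{2s}-C,\qquad\abs{D^jm_r(\xi)}\le C_j(1+\abs\xi)\quad\text{ for }j\ge1.
	\]
	So the functions $e^{-m_r}$ are bounded in the Schwartz space, and their inverse Fourier transforms $q_r$ satisfy $\norm{\nabla q_r}_{L^1}\le C$. The measure $p_t$ is the convolution of $r^{-2}q_r(\cdot/r)$ with a probability measure. Together with the semigroup property, this gives $\norm{\nabla p_t}_{L^1}\le C(1+t^{-1/(2s)})$ for all $t>0$. Consequently,
	\[
		\norm{p_t(\cdot+z)-p_t}_{L^1}\le C\omega(z)\big(1+t^{-\beta/(2s)}\big),
	\]
	and ii) follows from $\beta<2s$.

	For iii), note that $m(\xi)>0$ for $\xi\ne0$. In the convolution case this holds because $\nu$ has a density. Otherwise it follows from \eqref{ass:ell} and $m(j\xi)\le j^2m(\xi)$ for $j\in\mathbb N$. Every proper closed subgroup of $\R^2$ is contained in $\{z\mid\xi\cdot z\in2\pi\mathbb Z\}$ for some $\xi\neq0$. Hence, it cannot contain $\supp G_\kappa$, nor $\supp\nu$ if $a=0$. Finally, $G_\kappa\ast G_\kappa=\int_0^\infty te^{-\kappa t}p_t\dd t$ has the same null sets as $G_\kappa$. Thus, the symmetric closed set $\supp G_\kappa$ is closed under addition, i.e.\ it is a subgroup.
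\end{proof}

\begin{lemma}\label{lem:linear}
	Let $w,c\in L^\infty(\R^2)$ satisfy $Lw=cw$. Let $Y\in\{L^\infty(\R^2),X\}$ and $w\in Y$.
	\begin{itemize}
		\item[i)] We have $\norm{w(\cdot+z)-w}_Y\le C\omega(z)\norm w_Y$, where $C$ depends only on $L$, $\beta$, and an upper bound for $\norm c_{L^\infty}$.
		\item[ii)] If $a>0$, then $\nabla w$ is bounded, is uniformly continuous, and belongs to $Y$. The difference quotients of $w$ converge in $Y$.
		\item[iii)] If $w$ is continuous and nonnegative, then $w>0$ everywhere or $w\equiv0$.
	\end{itemize}
\end{lemma}
\begin{proof}
	Let $\kappa\ge\norm c_{L^\infty}+1$. We test the equation with $G_\kappa\ast\varphi\in W^{2,1}(\R^2)$ for $\varphi\in C_c^\infty(\R^2)$. Since $(L+\kappa)(G_\kappa\ast\varphi)=\varphi$, we obtain
	\[
		w=G_\kappa\ast\big((c+\kappa)w\big)\quad\text{ almost everywhere}.
	\]
	Now, i) and ii) follow from Lemma~\ref{lem:resolvent}~ii), because the difference quotients of a function in $W^{1,1}$ converge in $L^1$. In the situation of iii), we find $w\ge G_\kappa\ast w$. Both sides are continuous, so this holds at every point. If $w$ has a zero, then $w\equiv0$ by Lemma~\ref{lem:resolvent}~iii).
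\end{proof}

\begin{proposition}\label{prop:regularity}
	Let $u$ be as in Theorem~\ref{th:levy} or Theorem~\ref{th:conv}. Then $u\in C^1(\R^2)$, its gradient is bounded and uniformly continuous, and there exists $c\in L^\infty(\R^2)$ such that
	\begin{equation}\label{eq:linearized}
		Lu_i=c\,u_i\quad\text{ in }\R^2\text{ for }i=1,2.
	\end{equation}
\end{proposition}
\begin{proof}
	Let $b$ be the Lipschitz constant of $f$ on $[-\norm u_{L^\infty},\norm u_{L^\infty}]$. We first assume \eqref{ass:ell} and show that $u$ is Lipschitz. For $h\in\R^2$, the function $w_h:=u(\cdot+h)-u$ solves $Lw_h=c_hw_h$ with $\abs{c_h}\le b$. Since $w_{2h}=2w_h+(w_h(\cdot+h)-w_h)$, Lemma~\ref{lem:linear}~i) gives
	\[
		\big(1-C\abs h^\beta\big)\frac{\norm{w_h}_{L^\infty}}{\abs h}\le\frac{\norm{w_{2h}}_{L^\infty}}{\abs{2h}}.
	\]
	We fix $h_0>0$ with $Ch_0^\beta\le1/2$ and apply this to $h,2h,4h,\dots$ until the length exceeds $h_0$. As $\beta>0$, the product of the factors on the left is bounded from below. Hence, $\norm{w_h}_{L^\infty}\le C\abs h$.

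	So $u$ and $f\circ u$ are Lipschitz in all cases. Wherever both are differentiable, we have $\abs{e\cdot\nabla(f\circ u)}\le b\abs{e\cdot\nabla u}$ for all $e\in\R^2$. Thus, $\nabla(f\circ u)=c\nabla u$ for a measurable function $c$ with $\abs c\le b$. Differentiating the equation yields \eqref{eq:linearized}. Under \eqref{ass:ell}, the gradient is H\"older continuous by Lemma~\ref{lem:linear}~i). In the convolution case, its uniform continuity is assumed.
\end{proof}

Let $\cH$ be the space of bounded continuous functions $g$ on $\R^2$ which satisfy $\abs{g(x+z)-g(x)}\le C\omega(z)$ for some $C$. Let $\cH_c$ consist of those with compact support. For $w\in\cH$ and $\varphi\in\cH_c$, we define
\[
	\cE(w,\varphi):=a\int\nabla w\cdot\nabla\varphi\dd x+\frac12\iint\big(w(x)-w(x+z)\big)\big(\varphi(x)-\varphi(x+z)\big)\dd x\,\nu(\dm z).
\]
Here and below, terms with a factor $a$ are omitted if $a=0$. The integrals converge absolutely by Lemma~\ref{lem:resolvent}~i). A bounded continuous solution to $Lw=cw$ belongs to $\cH$ by Lemma~\ref{lem:linear}, and it satisfies
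\begin{equation}\label{eq:weak}
	\cE(w,\varphi)=\int cw\varphi\dd x\quad\text{ for all }\varphi\in\cH_c.
\end{equation}
Indeed, for smooth $\varphi$ this is Fubini's theorem. The general case follows by mollification and dominated convergence.

\section{Stable solutions in one dimension}\label{sec:1d}

In this section, we describe the limits of translates of $u$. Such a limit may be independent of $x_2$. The next proposition shows that it is then monotone in $x_1$.

\begin{proposition}\label{prop:1d}
	Let $U\in C^1(\R)$ be bounded with a bounded derivative and let $c\in L^\infty(\R^2)$. Assume that $w(x):=U'(x_1)$ solves $Lw=cw$ in $\R^2$ and that
	\begin{equation}\label{eq:stability}
		\int c\varphi^2\dd x\le\cE(\varphi,\varphi)\quad\text{ for all }\varphi\in\cH_c.
	\end{equation}
	Then $U$ is constant or $U'$ has no zeros.
\end{proposition}
\begin{proof}
	\textit{Step 1. (Reduction to one variable)} We define $\cH(\R)$ and $\cH_c(\R)$ like $\cH$ and $\cH_c$, and set
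	\[
		\cE_1(v,g):=a\int_\R v'g'\dd t+\frac12\int_{\R^2}\int_\R\big(v(t)-v(t+z_1)\big)\big(g(t)-g(t+z_1)\big)\dd t\,\nu(\dm z).
	\]
	Let $\psi_T:=\eta_T/\norm{\eta_T}_{L^2}$. Along a sequence $T\to\infty$, the functions $c_T(t):=\int c(t,x_2)\psi_T(x_2)^2\dd x_2$ converge weakly-$\ast$ to some $\bar c\in L^\infty(\R)$. We put $Q(v,g):=\cE_1(v,g)-\int\bar cvg\dd t$.

	Let $g\in\cH_c(\R)$. The test function $g(x_1)\psi_T(x_2)^2$ in \eqref{eq:weak} gives $\cE_1(w,g)=\int c_Twg\dd t$. For $\varphi=g(x_1)\psi_T(x_2)$, expanding the square shows that $\cE(\varphi,\varphi)-\cE_1(g,g)$ equals
	\[
		a\norm g_{L^2}^2\norm{\psi_T'}_{L^2}^2+\frac12\int_{\R^2}\norm{\psi_T-\psi_T(\cdot+z_2)}_{L^2}^2\int_\R g(t)g(t+z_1)\dd t\,\nu(\dm z).
	\]
	This tends to zero, since $\norm{\psi_T'}_{L^2}\le C/T$ and $\norm{\psi_T-\psi_T(\cdot+z_2)}_{L^2}\le C(1\wedge\abs z/T)$. Therefore,
	\begin{equation}\label{eq:Q}
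		Q(w,g)=0\quad\text{ and }\quad Q(g,g)\ge0\quad\text{ for all }g\in\cH_c(\R).
	\end{equation}

	\textit{Step 2.} Let $q:=w_-$. We claim that $Q(\eta_Rq,\eta_Rq)\to0$ as $R\to\infty$.

	By \eqref{eq:Q}, $w_+q=0$, and the symmetry of $\nu$, we have
	\[
		Q(q,\eta_R^2q)=Q(w_+,\eta_R^2q)=-\iint\eta_R(t)^2q(t)\,w_+(t+z_1)\dd t\,\nu(\dm z).
	\]
	On the other hand, a direct calculation gives
	\[
		Q(\eta_Rq,\eta_Rq)=Q(q,\eta_R^2q)+a\int(\eta_R')^2q^2\dd t+\frac12\iint\zeta_{R,z_1}(t)^2q(t)q(t+z_1)\dd t\,\nu(\dm z).
	\]
	The substitution $(t,z)\mapsto(t+z_1,-z)$ changes the sign of $\zeta_{R,z_1}(t)$. So we may replace $\frac12\zeta_{R,z_1}^2$ by $(\zeta_{R,z_1})_+^2$ in the last integral. Since $(\zeta_{R,z_1})_+\le\eta_R$ and $q-w_+=-w$, we arrive at
	\begin{equation}\label{eq:1d_bound}
		0\le Q(\eta_Rq,\eta_Rq)\le\frac CR-\iint q(t)\big(\zeta_{R,z_1}(t)\big)_+^2\,w(t+z_1)\dd t\,\nu(\dm z).
	\end{equation}
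	By \eqref{eq:zeta}, the integral converges absolutely, and the contribution of $\nu_1$ is at most
	\[
		C\int_{\R^2}\abs z\Big(1\wedge\frac{\abs z}R\Big)\nu_1(\dm z).
	\]
	This tends to zero by dominated convergence. For $\nu_2$, the directions with $\theta_1=0$ do not contribute. To the others we apply Lemma~\ref{lem:rays} with $\ell=2$ and the function $x\mapsto U(x_1)$. After an integration over $\abs t<2R$, the contribution of $\nu_2$ is at most $C\norm w_{L^\infty}V\osc U$, where $C$ depends only on $\chi$. The claim follows from Lemma~\ref{lem:smallV}.\smallskip

	\textit{Step 3.} The form $Q$ is nonnegative on $\cH_c(\R)$. By the Cauchy--Schwarz inequality and dominated convergence, Step 2 yields
	\[
		Q(q,g)=\lim_{R\to\infty}Q(\eta_Rq,g)=0\quad\text{ for all }g\in C_c^\infty(\R).
	\]
	Choosing $g=\int\varphi(\cdot,x_2)\dd x_2$ with $\varphi\in C_c^\infty(\R^2)$, we find $Lq=\bar cq$ in $\R^2$. By Lemma~\ref{lem:linear}~iii), either $w<0$ everywhere or $w\ge0$. In the second case, the same lemma gives $w>0$ or $w\equiv0$.
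\end{proof}

\begin{corollary}[Limits of translates]\label{cor:limits}
	Let $u$ be as in Proposition~\ref{prop:regularity} and assume $u_2>0$. Every sequence $\{x^n\}$ in $\R^2$ has a subsequence along which $u(\cdot+x^n)$ converges to a function $U$ in $C^1_\loc(\R^2)$, and in $C^2_\loc(\R^2)$ if $a>0$. One of the following holds:
	\begin{itemize}
		\item[(a)] $\partial_2U>0$ everywhere,
		\item[(b)] $U$ is constant,
		\item[(c)] $U$ depends only on $x_1$ and $\partial_1U$ has no zeros.
	\end{itemize}
\end{corollary}
\begin{proof}
	For $\varphi\in\cH_c$, we test the equation for $u_2$ with $\varphi^2/u_2\in\cH_c$. Picone's inequality
	\[
		\big(u_2(x)-u_2(y)\big)\Big(\frac{\varphi(x)^2}{u_2(x)}-\frac{\varphi(y)^2}{u_2(y)}\Big)\le\big(\varphi(x)-\varphi(y)\big)^2
	\]
	and its local version $\nabla u_2\cdot\nabla(\varphi^2/u_2)\le\abs{\nabla\varphi}^2$ show that \eqref{eq:stability} holds.

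	The convergence follows from the Arzel\`a--Ascoli theorem, Proposition~\ref{prop:regularity}, and Lemma~\ref{lem:linear}~ii). We may assume that $c(\cdot+x^n)$ converges weakly-$\ast$ to some $\tilde c\in L^\infty(\R^2)$. Then \eqref{eq:linearized} and \eqref{eq:stability} hold for $U$ and $\tilde c$. By Lemma~\ref{lem:linear}~iii), either $\partial_2U>0$ or $\partial_2U\equiv0$. In the latter case, Proposition~\ref{prop:1d} applies.
\end{proof}

\section{Jacobian estimates in two dimensions}\label{sec:2d}

Throughout this section, $u$ is as in Proposition~\ref{prop:regularity}, we assume $u_2>0$, and we write $M:=\osc u$. The monotonicity gives
\begin{equation}\label{eq:u2}
	\norm{u_2}_X\le M.
\end{equation}
We define $\sigma:=\arctan(u_1/u_2)\in(-\pi/2,\pi/2)$ and
\[
	J_z(x):=u_1(x)u_2(x+z)-u_2(x)u_1(x+z)=\abs{\nabla u(x)}\,\abs{\nabla u(x+z)}\sin\big(\sigma(x)-\sigma(x+z)\big).
\]
With $v_z:=u(\cdot+z)-u$, we have $J_z=\det(\nabla u,\nabla v_z)$. The function
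\[
	D_z(x):=J_z(x)\big(\sigma(x)-\sigma(x+z)\big)
\]
is nonnegative, and it vanishes only if $\sigma(x)=\sigma(x+z)$. If $a>0$, then we also use the field $W:=u_2\nabla u_1-u_1\nabla u_2=\abs{\nabla u}^2\nabla\sigma$. The deviation of $u$ from a one-dimensional function is measured by
\[
	\cD_u(x):=2a\abs{\nabla u(x)}^2\abs{\nabla\sigma(x)}^2+\int_{\R^2}D_z(x)\,\nu(\dm z)\in[0,\infty].
\]

\begin{remark}\label{rem:zero}
	If $\cD_u=0$ almost everywhere, then $\sigma$ is constant. This is clear for $a>0$. For $a=0$, the continuous function $(x,z)\mapsto D_z(x)$ vanishes on $\R^2\times\supp\nu$. The periods of $\sigma$ then form a closed subgroup which contains $\supp\nu$, and Lemma~\ref{lem:resolvent}~iii) applies. The same is true for a limit $U$ of type (a) in Corollary~\ref{cor:limits}.
\end{remark}

\begin{lemma}\label{lem:J}
	We have $\norm{J_z}_X\le C\omega(z)$. If $a>0$, then $\abs W\in X$ and $t^{-1}J_{te_1}\to-W\cdot e_1$ in $X$ as $t\to0$.
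\end{lemma}
\begin{proof}
	We write $J_z=u_1\,(u_2(\cdot+z)-u_2)-u_2\,(u_1(\cdot+z)-u_1)$. In view of \eqref{eq:u2}, it suffices to apply Lemma~\ref{lem:linear} to $u_2$ with $Y=X$ and to $u_1$ with $Y=L^\infty(\R^2)$.
\end{proof}

Next, we localize $\cD_u$ to vertical strips. We set
\begin{align*}
	I(R)&:=2a\int\eta_R(x_1)\abs{\nabla u}^2\abs{\nabla\sigma}^2\dd x+\iint\big(\eta_R(x_1)\wedge\eta_R(x_1+z_1)\big)D_z(x)\dd x\,\nu(\dm z),\\
	E_z(R)&:=\int J_z(x)\Big(\big(\zeta_{R,z_1}(x_1)\big)_+\sigma(x)-\big(\zeta_{R,z_1}(x_1)\big)_-\sigma(x+z)\Big)\dd x,\\
	E_\loc(R)&:=\int\eta_R'(x_1)\,\sigma\,W\cdot e_1\dd x .
\end{align*}
By monotone convergence, $I(R)\to\int\cD_u\dd x$ as $R\to\infty$. Lemma~\ref{lem:J} and \eqref{eq:zeta} yield
\begin{equation}\label{eq:trivial}
	\abs{E_z(R)}\le C\omega(z)\,(\abs z\wedge R),\qquad\abs{E_\loc(R)}\le C.
\end{equation}
Note that $E_z(R)=0$ if $z_1=0$.

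\begin{proposition}[Identity for the angle]\label{prop:identity}
	For every $R\ge1$, we have
	\begin{equation}\label{eq:identity}
		I(R)=-2aE_\loc(R)-\int_{\R^2}E_z(R)\,\nu(\dm z).
	\end{equation}
\end{proposition}
\begin{proof}
	Let $T\ge1$ and $\Xi(x):=\eta_R(x_1)\eta_T(x_2)$. The map $\xi\mapsto\xi\arctan(\xi_1/\xi_2)$ has a bounded derivative on the convex set $\{\xi_2>0\}$. Hence, $\Xi\sigma u_i\in\cH_c$ for $i=1,2$. By \eqref{eq:linearized} and \eqref{eq:weak},
	\[
		\cE(u_1,\Xi\sigma u_2)-\cE(u_2,\Xi\sigma u_1)=0.
	\]
	After expanding the products, this reads
	\begin{equation}\label{eq:tested}
		2a\int W\cdot\nabla(\Xi\sigma)\dd x+\iint J_z(x)\big(\Xi(x)\sigma(x)-\Xi(x+z)\sigma(x+z)\big)\dd x\,\nu(\dm z)=0.
	\end{equation}
	With $y=x+z$, we decompose
	\begin{align*}
		\Xi(x)\sigma(x)-\Xi(y)\sigma(y)&=\big(\Xi(x)\wedge\Xi(y)\big)\big(\sigma(x)-\sigma(y)\big)\\
		&\quad+\big(\Xi(x)-\Xi(y)\big)_+\sigma(x)-\big(\Xi(x)-\Xi(y)\big)_-\sigma(y)
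	\end{align*}
	and let $T\to\infty$. The contributions of the first summand and of $\Xi\,W\cdot\nabla\sigma$ to \eqref{eq:tested} are nonnegative, and their sum increases to $I(R)$. The remaining nonlocal integrand is dominated by
	\[
		C\abs{J_z(x)}\,(1\wedge\abs z)\big(\ind_{\{\abs{x_1}<2R\}}+\ind_{\{\abs{x_1+z_1}<2R\}}\big).
	\]
	By Lemma~\ref{lem:J}, the integral of this function is at most $CR\int\omega^2\dd\nu<\infty$. The remaining local integrand $\sigma W\cdot\nabla\Xi$ is dominated by the integrable function $C\abs W\ind_{\{\abs{x_1}<2R\}}$. So \eqref{eq:identity} follows by dominated convergence.
\end{proof}

The following lemma makes use of the fact that Jacobians are null Lagrangians.

\begin{lemma}\label{lem:null}
	Let $g:\R^2\to\R$ be bounded and Lipschitz with $\det(\nabla u,\nabla g)\in X$. For every $\zeta\in C_c^1(\R)$, we have
	\[
		\Big|\int\zeta(x_1)\det(\nabla u,\nabla g)\dd x\Big|\le2M\norm g_{L^\infty}\norm{\zeta'}_{L^1}.
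	\]
\end{lemma}
\begin{proof}
	By monotonicity, the limits $u^\pm(x_1):=\lim_{x_2\to\pm\infty}u(x_1,x_2)$ exist. Corollary~\ref{cor:limits} shows that $u_1(x_1,x_2)\to(u^\pm)'(x_1)$ and that the functions $u^\pm$ are monotone. In particular, $\norm{(u^\pm)'}_{L^1}\le M$.

	The integral of $\det(\nabla u,\nabla\psi)$ vanishes for every Lipschitz function $\psi$ with compact support. The choice $\psi=g\,\zeta(x_1)\eta_T(x_2)$ gives
	\[
		\int\zeta\eta_T\det(\nabla u,\nabla g)\dd x=\int g\,\big(u_2\,\zeta'\eta_T-u_1\,\zeta\eta_T'\big)\dd x.
	\]
	By \eqref{eq:u2}, the first term on the right is bounded by $M\norm g_{L^\infty}\norm{\zeta'}_{L^1}$. For the second one, we substitute $x_2=Tt$ and find, as $T\to\infty$,
	\[
		\int\abs{u_1\zeta\eta_T'}\dd x=\iint\abs{u_1(x_1,Tt)\,\zeta(x_1)\,\chi'(t)}\dd t\dd x_1\to\int\abs\zeta\big(\abs{(u^+)'}+\abs{(u^-)'}\big)\dd x_1.
	\]
	The limit is at most $2M\norm\zeta_{L^\infty}\le M\norm{\zeta'}_{L^1}$.
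\end{proof}

We come to the main estimate. It is one-sided, and it replaces \eqref{eq:trivial} for the long jumps.

\begin{proposition}[Long jumps]\label{prop:long}
	There exists a constant $C_0$, depending only on $\chi$, such that
	\[
		\int_{\R^2}E_z(R)\,\nu_2(\dm z)\ge-C_0M^2V\quad\text{ for all }R\ge1.
	\]
\end{proposition}
\begin{proof}
	Only jumps with $z_1\neq0$ contribute, and all integrals below are restricted to them. We define
	\[
		\gamma(z):=\arctan(-z_2/z_1),\qquad F_z:=\int\big(\zeta_{R,z_1}(x_1)\big)_+\big(\sigma(x)-\gamma(z)\big)J_z(x)\dd x.
	\]
	The function $\gamma$ is even and constant along rays. For fixed $R$, the function $z\mapsto F_z$ is bounded by Lemma~\ref{lem:J} and, thus, $\nu_2$-integrable.\smallskip

	\textit{Step 1. (Subtraction of $\gamma$)} We have $J_z(x)=-J_{-z}(x+z)$ and $\zeta_{R,z_1}(x_1)=-\zeta_{R,-z_1}(x_1+z_1)$. Therefore,
	\[
		E_z(R)=F_z+F_{-z}+\gamma(z)\int\zeta_{R,z_1}(x_1)J_z(x)\dd x.
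	\]
	By Lemma~\ref{lem:null} with $g=v_z$ and by \eqref{eq:zeta}, the last term is bounded by $CM^2$. Since $\nu_2$ is even and has mass at most $V$, we obtain
	\begin{equation}\label{eq:long_step1}
		\int E_z(R)\,\nu_2(\dm z)\ge2\int_{S^1}\int_0^\infty F_{r\theta}\,k_\theta(r)\dd r\,\mu(\dm\theta)-CM^2V.
	\end{equation}

	\textit{Step 2. (Estimate on one ray)} We fix $\theta\in S^1$ with $\theta_1\ne0$ and $V_\theta<\infty$, and set
	\[
		d_\theta:=\frac{\theta\cdot\nabla u}{\theta_1}=u_1+\frac{\theta_2}{\theta_1}u_2=u_2\,\big(\tan\sigma-\tan\gamma(\theta)\big).
	\]
	Then
	\[
		J_{r\theta}(x)=d_\theta(x)\,u_2(x+r\theta)-u_2(x)\,d_\theta(x+r\theta).
	\]
	Since the tangent is increasing and $u_2>0$, we have $(\sigma-\gamma(\theta))\,d_\theta\ge0$. So the first summand gives a nonnegative contribution to $F_{r\theta}$, and we drop it. This leaves
	\[
		\int_0^\infty F_{r\theta}\,k_\theta\dd r\ge-\int u_2(x)\big(\sigma(x)-\gamma(\theta)\big)\int_0^\infty\big(\zeta_{R,r\theta_1}(x_1)\big)_+d_\theta(x+r\theta)\,k_\theta(r)\dd r\dd x.
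	\]
	Fubini's theorem applies here, because $d_\theta$ is bounded, $k_\theta$ is integrable, and $u_2$ is integrable on $\{\abs{x_1}<2R\}$. Now, Lemma~\ref{lem:rays} with $\ell=1$ and \eqref{eq:u2} yield
	\[
		\int_0^\infty F_{r\theta}\,k_\theta\dd r\ge-\pi\,\frac{CM}R\,V_\theta\int_{\{\abs{x_1}<2R\}}u_2\dd x\ge-CM^2V_\theta.
	\]
	We insert this into \eqref{eq:long_step1}. All constants in this proof depend only on $\chi$.
\end{proof}

\begin{corollary}\label{cor:finite}
	We have $\int_{\R^2}\cD_u\dd x<\infty$.
\end{corollary}
\begin{proof}
	Propositions~\ref{prop:identity} and \ref{prop:long} give
	\begin{equation}\label{eq:main}
		I(R)\le2a\abs{E_\loc(R)}+\int_{\R^2}\abs{E_z(R)}\,\nu_1(\dm z)+C_0M^2V.
	\end{equation}
	The function $\omega(z)\abs z$ is $\nu_1$-integrable by Lemma~\ref{lem:resolvent}~i) and Definition~\ref{def:tail}. By \eqref{eq:trivial}, the right-hand side is bounded uniformly in $R$.
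\end{proof}

\section{One-dimensional symmetry}\label{sec:symmetry}

In this section, we use Corollary~\ref{cor:finite} to show that the first two terms on the right-hand side of \eqref{eq:main} vanish as $R\to\infty$. The theorems follow from this.

\subsection{The angle at infinity}

We keep the assumptions and the notation of Section~\ref{sec:2d}. For $z\in\R^2$ with $z_1\ne0$, we define
\[
	\tau_z(x):=\frac\pi2\sgn\big(z_1v_z(x)\big),\qquad P_z(x):=\abs{J_z(x)}\Big(\abs{\sigma(x)-\tau_z(x)}+\abs{\sigma(x+z)-\tau_z(x)}\Big).
\]

\begin{lemma}\label{lem:angle}
	Let $z_1\neq0$. Then
	\begin{equation}\label{eq:quotient}
		\lim_{\abs x\to\infty}\frac{P_z(x)}{u_2(x)+u_2(x+z)}=0.
	\end{equation}
	In particular, $\norm{P_z\ind_{\{\abs{x_1}>N\}}}_X\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
	By the definition of $J_z$, we have
	\begin{equation}\label{eq:J_quotient}
		\frac{\abs{J_z(x)}}{u_2(x)+u_2(x+z)}\le\abs{u_1(x)}+\abs{u_1(x+z)}\le C.
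	\end{equation}
	Let $\abs{x^n}\to\infty$. It suffices to prove \eqref{eq:quotient} along a subsequence. So we may assume that $u(\cdot+x^n)\to U$ as in Corollary~\ref{cor:limits}.\smallskip

	\textit{Case (a).} Since $\partial_2U>0$, the angles $\sigma(\cdot+x^n)$ converge pointwise to the angle of $U$. If $a>0$, then their gradients converge as well. By Fatou's lemma and Corollary~\ref{cor:finite},
	\[
		\int_{B_r}\cD_U\dd x\le\liminf_{n\to\infty}\int_{B_r(x^n)}\cD_u\dd x=0\quad\text{ for all }r>0.
	\]
	By Remark~\ref{rem:zero}, the vectors $\nabla U(0)$ and $\nabla U(z)$ are parallel. Thus, $J_z(x^n)\to0$, while the denominator in \eqref{eq:quotient} has a positive limit.\smallskip

	\textit{Case (b).} Both $u_1(x^n)$ and $u_1(x^n+z)$ tend to zero, and we use the first inequality in \eqref{eq:J_quotient}.\smallskip

	\textit{Case (c).} Let $\iota\in\{-1,1\}$ be the sign of $\partial_1U$. At the points $x^n$ and $x^n+z$, the derivative $u_2$ tends to zero and $\iota u_1$ has a positive limit. Hence, $\sigma(x^n)$ and $\sigma(x^n+z)$ converge to $\iota\pi/2$. Moreover, $z_1v_z(x^n)$ converges to $z_1(U(z)-U(0))$, which is nonzero and has the sign $\iota$. So $\tau_z(x^n)=\iota\pi/2$ for large $n$, and \eqref{eq:quotient} follows from the second inequality in \eqref{eq:J_quotient}.\smallskip

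	The last assertion is a consequence of \eqref{eq:quotient} and \eqref{eq:u2}.
\end{proof}

\begin{proposition}[Fixed jumps]\label{prop:fixed}
	For every $z\in\R^2$, we have $E_z(R)\to0$ as $R\to\infty$. If $a>0$, then also $E_\loc(R)\to0$.
\end{proposition}
\begin{proof}
	We may assume $z_1\ne0$. By the chain rule,
	\[
		\tau_zJ_z=\frac\pi2\sgn(z_1)\det\big(\nabla u,\nabla\abs{v_z}\big)\quad\text{ almost everywhere}.
	\]
	Lemma~\ref{lem:null} with $g=\abs{v_z}$ gives
	\begin{equation}\label{eq:sign_null}
		\Big|\int\zeta(x_1)\,\tau_zJ_z\dd x\Big|\le\pi M^2\norm{\zeta'}_{L^1}\quad\text{ for all }\zeta\in C_c^1(\R).
	\end{equation}
	In the definition of $E_z(R)$, we replace both $\sigma(x)$ and $\sigma(x+z)$ by $\tau_z(x)$. Since $\zeta_{R,z_1}(x_1)=0$ for $\abs{x_1}\le R-\abs{z_1}$, we obtain
	\[
		\abs{E_z(R)}\le\pi M^2\norm{\zeta_{R,z_1}'}_{L^1}+\norm{\zeta_{R,z_1}}_{L^1}\norm{P_z\ind_{\{\abs{x_1}>R-\abs{z_1}\}}}_X.
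	\]
	Both terms tend to zero by \eqref{eq:zeta} and Lemma~\ref{lem:angle}.

	Now, let $a>0$ and $t>0$. The same argument with $\zeta=\eta_R'$ shows that
	\[
		\Big|\int\eta_R'(x_1)\,\sigma J_{te_1}\dd x\Big|\le\pi M^2\norm{\eta_R''}_{L^1}+2\norm{P_{te_1}\ind_{\{\abs{x_1}>R\}}}_X\to0\quad\text{ as }R\to\infty.
	\]
	Consequently, $\limsup_{R\to\infty}\abs{E_\loc(R)}\le\pi\norm{W\cdot e_1+t^{-1}J_{te_1}}_X$. We let $t\to0$ and use Lemma~\ref{lem:J}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:levy} and Theorem~\ref{th:conv}]
	By Proposition~\ref{prop:regularity} and Lemma~\ref{lem:linear}~iii), either $u_2\equiv0$ or $u_2>0$. In the first case, $u$ depends only on $x_1$.

	Let $u_2>0$. We fix a decomposition $\nu=\nu_1+\nu_2$ as in Definition~\ref{def:tail} and let $R\to\infty$ in \eqref{eq:main}. By \eqref{eq:trivial}, the integrand $\abs{E_z(R)}$ is dominated by the $\nu_1$-integrable function $C\omega(z)\abs z$. So Proposition~\ref{prop:fixed} and dominated convergence yield
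	\[
		\int_{\R^2}\cD_u\dd x\le C_0M^2V.
	\]
	Neither the left-hand side nor $C_0$ depends on the decomposition. By Lemma~\ref{lem:smallV}, we conclude that $\cD_u=0$ almost everywhere. By Remark~\ref{rem:zero}, the angle $\sigma$ is constant. Thus, $\nabla u$ is everywhere parallel to $e=(\sin\sigma,\cos\sigma)$, and $u$ is a function of $e\cdot x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
	The operator $A_\mu^s$ has the form \eqref{eq:levy} with $a=0$, and its L\'evy measure has an admissible tail by Remark~\ref{rem:examples}. Its symbol is a positive multiple of $\int_{S^1}\abs{\xi\cdot\theta}^{2s}\mu(\dm\theta)$. This function is continuous and homogeneous of degree $2s$. By the nondegeneracy, it is positive on $S^1$. Hence, \eqref{ass:ell} holds and Theorem~\ref{th:levy} applies.
\end{proof}

\begin{thebibliography}{DGPV25}

\bibitem[AC00]{AmCa00} L.~Ambrosio and X.~Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000).

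\bibitem[BCN97]{BCN97} H.~Berestycki, L.~Caffarelli, and L.~Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997).

\bibitem[Buc17]{Buc20} C.~Bucur, \emph{A symmetry result in $\R^2$ for global minimizers of a general type of nonlocal energy}, arXiv:1708.04924.

\bibitem[CC14]{CaCi14} X.~Cabr\'e and E.~Cinti, \emph{Sharp energy estimates for nonlinear fractional diffusion equations}, Calc. Var. Partial Differential Equations 49 (2014).

\bibitem[CCS21]{CCS21} X.~Cabr\'e, E.~Cinti, and J.~Serra, \emph{Stable solutions to the fractional Allen--Cahn equation in the nonlocal perimeter regime}, arXiv:2111.06285.

\bibitem[CSe16]{CaSe16} X.~Cabr\'e and J.~Serra, \emph{An extension problem for sums of fractional Laplacians and 1-D symmetry of phase transitions}, Nonlinear Anal. 137 (2016).

\bibitem[CSi15]{CaSi15} X.~Cabr\'e and Y.~Sire, \emph{Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions}, Trans. Amer. Math. Soc. 367 (2015).

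\bibitem[CSM05]{CaSo05} X.~Cabr\'e and J.~Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math. 58 (2005).

\bibitem[CFF+26]{CFF26} H.~Chan, X.~Fern\'andez-Real, A.~Figalli, E.~Florit-Simon, and J.~Serra, \emph{Stable solutions of the Allen--Cahn equation in dimension three are one-dimensional}, arXiv:2609.30194.

\bibitem[CSV19]{CSV19} E.~Cinti, J.~Serra, and E.~Valdinoci, \emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces}, J. Differential Geom. 112 (2019).

\bibitem[DeG79]{DeG79} E.~De Giorgi, \emph{Convergence problems for functionals and operators}, in: Recent Methods in Nonlinear Analysis (Rome, 1978), Pitagora, Bologna, 1979.

\bibitem[dPKW11]{DKW11} M.~del Pino, M.~Kowalczyk, and J.~Wei, \emph{On De Giorgi's conjecture in dimension $N\ge9$}, Ann. of Math. (2) 174 (2011).

\bibitem[DFV18]{DFV18} S.~Dipierro, A.~Farina, and E.~Valdinoci, \emph{A three-dimensional symmetry result for a phase transition equation in the genuinely nonlocal regime}, Calc. Var. Partial Differential Equations 57 (2018).

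\bibitem[DGPV25]{DGPV25} S.~Dipierro, J.~Gon\c{c}alves da Silva, G.~Poggesi, and E.~Valdinoci, \emph{Fractional De Giorgi conjecture in dimension 2 via complex-plane methods}, arXiv:2503.06082.

\bibitem[DSV20]{DSV20} S.~Dipierro, J.~Serra, and E.~Valdinoci, \emph{Improvement of flatness for nonlocal phase transitions}, Amer. J. Math. 142 (2020).

\bibitem[Far03]{Far03} A.~Farina, \emph{One-dimensional symmetry for solutions of quasilinear equations in $\R^2$}, Boll. Unione Mat. Ital. Sez. B (8) 6 (2003).

\bibitem[FG18]{FaGu20} M.~Fazly and C.~Gui, \emph{On nonlocal systems with jump processes of finite range and with decays}, arXiv:1807.06187.

\bibitem[FS20]{FiSe20} A.~Figalli and J.~Serra, \emph{On stable solutions for boundary reactions: a De Giorgi-type result in dimension $4+1$}, Invent. Math. 219 (2020).

\bibitem[Fra26]{Frac26} \emph{The fractional De Giorgi conjecture in dimension eight for $1/2\le s<1$}, preprint, arXiv:2612.31096.

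\bibitem[GG98]{GhGu98} N.~Ghoussoub and C.~Gui, \emph{On a conjecture of De Giorgi and some related problems}, Math. Ann. 311 (1998).

\bibitem[GL19]{GuLi20} C.~Gui and Q.~Li, \emph{Some energy estimates for stable solutions to fractional Allen--Cahn equations}, arXiv:1904.07443.

\bibitem[HRSV17]{HRSV17} F.~Hamel, X.~Ros-Oton, Y.~Sire, and E.~Valdinoci, \emph{A one-dimensional symmetry result for a class of nonlocal semilinear equations in the plane}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).

\bibitem[LLW+26]{LLW26} Y.~Liu, T.~Luo, K.~Wang, J.~Wei, Y.~Wei, and K.~Wu, \emph{Stable De Giorgi conjecture of the Allen--Cahn equation in $\R^3$}, arXiv:2609.21680.

\bibitem[Ope26]{Ope26} OpenAI, \emph{A positive resolution of De Giorgi's conjecture in dimension eight}, preprint, September 2026, github.com/openai/math.

\bibitem[RS15]{RoSi15} X.~Ros-Oton and Y.~Sire, \emph{Entire solutions to semilinear nonlocal equations in $\R^2$}, arXiv:1505.06919.

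\bibitem[Sav09]{Sav09} O.~Savin, \emph{Regularity of flat level sets in phase transitions}, Ann. of Math. (2) 169 (2009).

\bibitem[SSW12]{SSW12} R.~L. Schilling, P.~Sztonyk, and J.~Wang, \emph{Coupling property and gradient estimates of L\'evy processes via the symbol}, Bernoulli 18 (2012).

\bibitem[SV09]{SiVa09} Y.~Sire and E.~Valdinoci, \emph{Fractional Laplacian phase transitions and boundary reactions: a geometric inequality and a symmetry result}, J. Funct. Anal. 256 (2009).

\end{thebibliography}

\end{document}
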